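\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\setlist{nosep}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\A}{\mathscr{A}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\PMod}{\mathop{\mathbf{PMod}}}
\newcommand{\repn}[1]{\langle #1\rangle}
\newcommand{\res}{{\upharpoonright}}
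\DeclareMathOperator{\Colim}{Colim}
\DeclareMathOperator{\cf}{cf}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Exact criteria for filtered colimit elimination]{Exact criteria for filtered colimit elimination in relativized universal algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Birkhoff's variety theorem over a locally $\lambda$-presentable category involves closure under $\lambda$-filtered colimits.
Kawase showed that an ascending chain condition on the base allows one to drop this requirement, provided that retracts are replaced by pure quotients.
In this paper, we give a necessary and sufficient condition, for every $\lambda$ and every theory morphism.
We also determine the bases over which the requirement can be dropped without replacing retracts.
The latter criterion reduces to a chain condition when $\lambda$ is $\aleph_0$ or $\aleph_1$, and we characterize the cardinals for which it does so by the existence of trees with many branches.
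\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A class of single-sorted finitary algebras is equational exactly when it is closed under products, subalgebras and quotients \cite{Bir35}.
With infinitely many sorts, one must also ask for closure under filtered colimits \cite{ARV12}.
Using partial Horn logic \cite{PV07}, Kawase extended this theorem to algebras over any locally $\lambda$-presentable category, and found a condition under which the extra requirement can be removed.
A category satisfies the \emph{ascending chain condition} (ACC) if its objects, preordered by the existence of a morphism, contain no infinite strictly ascending sequence.

\begin{theorem}[{\cite[Theorems 3.24 and 5.10]{Kaw24}}]\label{thm:known}
Let $\rho\colon\bS\to\bT$ be a morphism of $\lambda$-ary partial Horn theories with translation functor $U\colon\PMod\bT\to\PMod\bS$, and let $\E\subseteq\PMod\bT$ be a replete full subcategory.
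\begin{enumerate}
\item $\E$ is definable by $\rho$-relative $\lambda$-ary judgments if and only if it is closed under products, $\bT$-closed subobjects, $U$-retracts and $\lambda$-filtered colimits.
\item If $\PMod\bS$ satisfies ACC, then $\E$ is so definable if and only if it is closed under products, $\bT$-closed subobjects and $(U,\lambda)$-pure quotients.
\end{enumerate}
\end{theorem}

We say that \emph{pure elimination} holds for $\rho$ if the conclusion of (ii) is true for every $\E$.
We say that \emph{split elimination} holds for $\rho$ if $\lambda$-filtered colimits can simply be deleted from (i).

For $\lambda=\aleph_0$, Kawase proved a weak converse to (ii): under an additional hypothesis, pure elimination implies ACC for the \emph{finitely presentable} objects \cite[Theorem 5.16]{Kaw25}.
For uncountable $\lambda$, even a weak converse is left open in \cite[Remark 5.17]{Kaw24}.
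It is also observed in \cite{Kaw25} that ACC does not imply split elimination.
More recently, Ad\'amek, Dost\'al and Velebil proved a Birkhoff theorem with pure quotients for ordered algebras \cite[Theorem 2.25]{ADV26}; their base $\Pos$ satisfies ACC.

We aim to replace ACC by exact conditions.
A \emph{strict $\lambda$-chain} is a chain $(\Delta_\xi)_{\xi<\lambda}$ of $\lambda$-presentable objects with no morphism $\Delta_{\xi+1}\to\Delta_\xi$ for any $\xi$.
Strict $\lambda$-chains \emph{under} an object $\Gamma$ are defined in the same way, using morphisms under $\Gamma$.
An object is \emph{strictly $\lambda$-Mittag-Leffler} if each tuple of fewer than $\lambda$ of its elements is fixed by an endomorphism that factors through a $\lambda$-presentable object.
The cardinal $\lambda$ is \emph{branching} if, for each infinite regular $\delta<\lambda$, some tree of height $\delta$ has fewer than $\lambda$ nodes and at least $\lambda$ cofinal branches.

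\begin{theorem}\label{thm:main}
Let $\bS$ be a $\lambda$-ary partial Horn theory and let $\A:=\PMod\bS$.
\begin{enumerate}
\item Pure elimination holds for all theory morphisms out of $\bS$ if and only if $\A$ has no strict $\lambda$-chain.
\item Split elimination holds for all theory morphisms out of $\bS$ if and only if every object of $\A$ is strictly $\lambda$-Mittag-Leffler.
\item If $\lambda$ is branching, the condition in (ii) holds if and only if $\A$ has no strict $\lambda$-chain under any $\lambda$-presentable object.
If $\lambda$ is not branching, this equivalence fails for some $\bS$.
\end{enumerate}
\end{theorem}

For relative algebraic theories, that is, for $\lambda$-ary monads on $\A$, the criteria are the same, except that closed subobjects of the terminal model, and chains having one as their colimit, are disregarded.
We also characterize pure elimination for each individual $\rho$ by a chain condition.

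The condition in (i) is strictly weaker than ACC, already for $\lambda=\aleph_0$.
For instance, commutative algebras over a field $k$ never satisfy ACC, but they admit pure elimination exactly when $k$ is algebraically closed.
In (iii), the cardinals $\aleph_0$ and $\aleph_1$ are branching and $(2^{\aleph_0})^+$ is not.
Under the generalized continuum hypothesis (GCH), $\aleph_0$ and $\aleph_1$ are the only branching cardinals.

\vspace{1em}
\paragraph{\textbf{Outline}}
Section~\ref{sec:prelim} fixes terminology and contains two lemmas used throughout.
Section~\ref{sec:pure} treats pure elimination, and Section~\ref{sec:split} treats split elimination.
In Section~\ref{sec:chain}, we compare the Mittag-Leffler condition with the chain condition.
Applications are collected in Section~\ref{sec:app}.

\vspace{1em}
\paragraph{\textbf{Summary}}
The main contributions are the following:
\begin{itemize}
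\item a Birkhoff-type theorem for pure quotients with no hypothesis on the base (Theorem~\ref{thm:guarded});
\item exact criteria for pure elimination (Theorems~\ref{thm:pure} and~\ref{thm:purebase}) and for split elimination (Theorem~\ref{thm:split});
\item the exact range of cardinals in which split elimination is given by the chain condition (Theorem~\ref{thm:branching}).
\end{itemize}

\begin{remark}
Several ingredients have classical models.
Guarded judgments imitate many-sorted equations with unused variables in infinitely many sorts; compare \cite{ARV12}.
Strictly Mittag-Leffler modules go back to Raynaud and Gruson \cite{RG71}; see \cite{Pre24} for the formulation we adapt, and \cite{Mak90} for a related non-additive notion.
For $\lambda=\aleph_0$, Lemma~\ref{lem:extension} is the familiar argument that a descending chain condition implies compactness in the sense of \cite{Myc64}; see \cite{Pre09} for modules.
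The structure $X$ of Section~\ref{subsec:counter} is a variant of the known surjective inverse systems with empty limit \cite{Hen50,Wat72}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}
Throughout, $\lambda$ is an infinite regular cardinal.
All theories and formulas are $\lambda$-ary, and all tuples have length less than $\lambda$.
We fix a partial Horn theory $\bS$ over a signature $\Sigma$ and write $\A:=\PMod\bS$.

\subsection{Partial Horn theories}
We use the following facts from \cite[Appendix A]{Kaw24}.
\begin{itemize}
\item $\A$ is locally $\lambda$-presentable.
Products and $\lambda$-filtered colimits are formed sortwise, and they are preserved by the functor taking a model to the set of solutions of a Horn formula $\vec x.\phi$.
\item This functor is represented by a model $\repn{\vec x.\phi}$, each element of which is the value of a term at the generators $\vec x$.
Up to isomorphism, these models are exactly the $\lambda$-presentable objects.
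\item A theory morphism $\rho\colon\bS\to\bT$ induces $U\colon\PMod\bT\to\A$, and the solutions of $\vec x.\phi$ in $UM$ are those of its translation $\vec x^\rho.\phi^\rho$ in $M$.
Thus $U$ preserves products and $\lambda$-filtered colimits, and its left adjoint $F$ preserves $\lambda$-presentable objects.
\end{itemize}

A submodel $N'\subseteq N$ is \emph{$\bT$-closed} if a tuple from $N'$ satisfies a Horn formula in $N'$ whenever it does so in $N$.
The values of terms at tuples from a given subset form a $\bT$-closed submodel.
A morphism of $\A$ is a \emph{$\lambda$-pure epimorphism} if every morphism from a $\lambda$-presentable object into its codomain lifts along it.
Given $q\colon N\to M$ in $\PMod\bT$, we call $M$ a \emph{$U$-retract} (resp.\ \emph{$(U,\lambda)$-pure quotient}) of $N$ if $Uq$ is a retraction (resp.\ a $\lambda$-pure epimorphism).

By a \emph{$\rho$-formula} we mean a Horn formula $\vec x^\rho.\psi$ over the signature of $\bT$, where $\vec x$ is a context over $\Sigma$.
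It can be evaluated in $M$ at tuples from $UM$.
A \emph{$\rho$-relative judgment} is a sequent $\phi^\rho\vdash_{\vec x^\rho}\psi$, with $\phi$ over $\Sigma$ and $\psi$ a $\rho$-formula.

An \emph{$\bS$-relative algebraic theory} adds to $\bS$ a set of operators and a set of judgments whose premises are over $\Sigma$.
Each operator is defined exactly on the solutions of a Horn formula over $\Sigma$, its \emph{arity}.
We identify such a theory with the inclusion of $\bS$ into the enlarged theory.
These theories correspond to $\lambda$-ary monads on $\A$ \cite[Theorem 4.15]{Kaw24}, and the empty one is the identity of $\bS$.

\begin{definition}
A $\bT$-model $M$ is \emph{degenerate} (for $\rho$) if every $\rho$-formula holds at every tuple from $UM$ of the appropriate sorts.
For objects of $\A$, the term refers to the identity of $\bS$, so it means being a closed subobject of the terminal model.
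\end{definition}

\begin{remark}\label{rem:degenerate}
Suppose that $\rho$ is a relative algebraic theory and that $UM$ is degenerate.
Then each sort of $M$ has at most one element, all operations are total, and all relations are full.
Hence $M$ is degenerate.
\end{remark}

The next lemma is the source of all the quotients that we need.

\begin{lemma}\label{lem:cover}
Let $\K$ be a class of $\bT$-models, $M$ a $\bT$-model, and $p\colon Y\to UM$ a morphism in $\A$.
Suppose that, whenever $M\nvDash\psi(p\vec a)$ for a $\rho$-formula $\psi$ and a tuple $\vec a$ from $Y$, there are $N\in\K$ and $f\colon Y\to UN$ with $N\nvDash\psi(f\vec a)$.
Then there are a $\bT$-closed submodel $N'$ of a product of members of $\K$ and a morphism $q\colon N'\to M$ such that $p$ factors through $Uq$.
\end{lemma}
\begin{proof}
Choose a witness for each such pair $(\psi,\vec a)$.
Let $N$ be the product of the chosen models and $f\colon Y\to UN$ the induced morphism.
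Then, for all $\psi$ and $\vec a$,
\begin{equation}\label{eq:transfer}
N\vDash\psi(f\vec a)\quad\Longrightarrow\quad M\vDash\psi(p\vec a).
\end{equation}
Let $N'\subseteq N$ consist of the values $\tau(f\vec a)$ of terms, and put $q(\tau(f\vec a)):=\tau(p\vec a)$.
Any family of fewer than $\lambda$ elements of $N'$ can be written using a common tuple $\vec a$.
Hence \eqref{eq:transfer}, applied to atomic formulas, shows that $q$ is a well-defined homomorphism.
Since $N'$ is $\bT$-closed, $f$ is a morphism $Y\to UN'$, and $p=Uq\circ f$.
\end{proof}

\subsection{Strict chains}
A \emph{$\lambda$-chain} is a functor defined on the ordinal $\lambda$; no continuity is assumed.

\begin{definition}
Let $\Gamma\in\A$ be $\lambda$-presentable.
A \emph{strict $\lambda$-chain under $\Gamma$} is a $\lambda$-chain $(\Gamma\to\Delta_\xi)_{\xi<\lambda}$ in $\Gamma/\A$ such that, for each $\xi$, the object $\Delta_\xi$ is $\lambda$-presentable and there is no morphism $\Delta_{\xi+1}\to\Delta_\xi$ under $\Gamma$.
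We omit ``under $\Gamma$'' when $\Gamma$ is initial.
\end{definition}

Clearly, ACC excludes strict $\lambda$-chains under the initial object.

\begin{lemma}\label{lem:chain}
Let $\Phi$ be a functor from a $\lambda$-filtered category $\bI$ to a poset.
If $\Phi$ takes no greatest value, then every object of $\bI$ begins a $\lambda$-chain along which $\Phi$ is strictly increasing.
\end{lemma}
\begin{proof}
Given the chain below $\xi$, choose a cocone on it with vertex $i$, an object $i'$ with $\Phi(i')\not\le\Phi(i)$, and a cospan $i\to i_\xi\leftarrow i'$.
Then $\Phi(i_\xi)>\Phi(i)$, and $i_\xi$ extends the chain.
\end{proof}

\section{Elimination with pure quotients}\label{sec:pure}
We first describe, over an arbitrary base, the classes closed under products, closed subobjects and pure quotients.
The criterion for pure elimination will be read off from this description.

\subsection{Guarded judgments}
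\begin{notation}
Fix a set $\A_\lambda$ of representatives of the $\lambda$-presentable objects of $\A$.
For $A\in\A$, put
\[
J(A):=\{\Gamma\in\A_\lambda\mid\text{there is a morphism }\Gamma\to A\}.
\]
A morphism $A\to B$ gives $J(A)\subseteq J(B)$, with equality if it is a $\lambda$-pure epimorphism.
Moreover, $J$ turns $\lambda$-filtered colimits into unions.
\end{notation}

\begin{definition}
A \emph{guarded judgment} is a pair $(\G;\phi^\rho\vdash\psi)$ of a subset $\G\subseteq\A_\lambda$ and a $\rho$-relative judgment.
It is \emph{valid} in $M$ if either $\G\not\subseteq J(UM)$ or $\phi^\rho\vdash\psi$ is valid in $M$.
\end{definition}

Ordinary judgments are the case $\G=\varnothing$.

\begin{theorem}\label{thm:guarded}
Let $\rho\colon\bS\to\bT$ be a theory morphism and $\K$ a class of $\bT$-models.
For a $\bT$-model $M$, the following are equivalent:
\begin{enumerate}
\item Every guarded judgment valid in all members of $\K$ is valid in $M$.
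\item $M$ is a $(U,\lambda)$-pure quotient of a $\bT$-closed submodel of a product of members of $\K$.
\end{enumerate}
Hence a replete full subcategory is closed under these three constructions if and only if it is definable by guarded judgments.
\end{theorem}
\begin{proof}
{[(ii)$\implies$(i)]}
We check that each construction preserves the validity of $(\G;\phi^\rho\vdash\psi)$.
Suppose that the resulting model $M'$ satisfies $\G\subseteq J(UM')$.
Then so do the factors of the product, the ambient model of the submodel, or the domain of the pure quotient, respectively.
These models therefore satisfy $\phi^\rho\vdash\psi$.
This sequent passes to products and to closed submodels.
It passes to pure quotients because solutions of $\phi$ lift.

{[(i)$\implies$(ii)]}
Let $Y$ be the coproduct of the domains of all morphisms $\Gamma\to UM$ with $\Gamma\in\A_\lambda$.
The canonical morphism $p\colon Y\to UM$ is a $\lambda$-pure epimorphism.
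We verify the hypothesis of Lemma~\ref{lem:cover}.

Suppose $M\nvDash\psi(p\vec a)$.
Since $Y$ is the $\lambda$-filtered colimit of its subcoproducts with fewer than $\lambda$ summands, $\vec a$ comes from a tuple $\vec a_0$ in one of them, say $Y_0$.
Write $Y=Y_0+Y_1$.
Choose a presentation $Y_0\cong\repn{\vec x.\phi}$ whose generators include $\vec a_0$, and regard $\psi$ as a formula in $\vec x^\rho$.
The guarded judgment $(J(UM);\phi^\rho\vdash\psi)$ fails in $M$, so it fails in some $N\in\K$.
Thus there is $f_0\colon Y_0\to UN$ with $N\nvDash\psi(f_0\vec a_0)$, and every summand of $Y_1$ admits a morphism to $UN$.
Together, these give the required $f\colon Y\to UN$.

Lemma~\ref{lem:cover} now provides $q\colon N'\to M$.
Since $p$ factors through $Uq$, the latter is a $\lambda$-pure epimorphism.
\end{proof}

\subsection{The criterion}
\begin{theorem}[Pure elimination for a theory morphism]\label{thm:pure}
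For a theory morphism $\rho\colon\bS\to\bT$, the following are equivalent:
\begin{enumerate}
\item Pure elimination holds for $\rho$.
\item Every $\lambda$-chain $(N_\xi)_{\xi<\lambda}$ of $\lambda$-presentable $\bT$-models along which $J(UN_\xi)$ strictly increases has a degenerate colimit.
\item Every nondegenerate $\bT$-model $M$ receives a morphism from a $\lambda$-presentable $\bT$-model $N$ with $J(UN)=J(UM)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:known}(i) and~\ref{thm:guarded}, condition (i) says that $\lambda$-filtered colimits preserve the validity of every guarded judgment.

{[(i)$\implies$(ii)]}
Let $M$ be the colimit of such a chain and let $\psi$ be any $\rho$-formula.
Since $J(UN_\xi)\subsetneq J(UM)$, the guarded judgment $(J(UM);\top\vdash\psi)$ is valid in every $N_\xi$.
It is therefore valid in $M$, which means that $\psi$ holds throughout $M$.

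{[(ii)$\implies$(iii)]}
Suppose $M\nvDash\psi(\vec a)$.
Let $\bI$ be the $\lambda$-filtered category of $\lambda$-presentable $\bT$-models over $M$, and choose $N_0\in\bI$ containing a preimage of $\vec a$.
Every model through which $N_0\to M$ factors is nondegenerate.
In particular, so is the colimit of every $\lambda$-chain in $\bI$ beginning with $N_0$.
By (ii) and Lemma~\ref{lem:chain}, the functor $N\mapsto J(UN)$ takes a greatest value on $\bI$.
This value is the union $J(UM)$ of all the values.

{[(iii)$\implies$(i)]}
Let $M=\Colim_iM_i$ be a $\lambda$-filtered colimit of models of $(\G;\phi^\rho\vdash\psi)$.
We may assume that $M$ is nondegenerate and that $\G\subseteq J(UM)$.
The morphism $N\to M$ in (iii) factors through some $M_i$, so $J(UM_i)=J(UM)$.
Any solution of $\phi$ in $UM$ comes from a solution in some $UM_j$ with an arrow $i\to j$.
Since $\G\subseteq J(UM_j)$, this solution satisfies $\psi$, and so does its image.
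\end{proof}

\begin{theorem}[Pure elimination over a base]\label{thm:purebase}\quad
\begin{enumerate}
\item Pure elimination holds for all theory morphisms out of $\bS$ if and only if $\A$ has no strict $\lambda$-chain.
\item It holds for all $\bS$-relative algebraic theories if and only if it holds for the identity of $\bS$, if and only if every strict $\lambda$-chain in $\A$ has a degenerate colimit.
\end{enumerate}
\end{theorem}
\begin{proof}
A $\lambda$-chain of $\lambda$-presentable objects of $\A$ is strict exactly when $J$ strictly increases along it.
Also, if $\Gamma\to UM$ has $\lambda$-presentable domain and $J(\Gamma)=J(UM)$, then its transpose $F\Gamma\to M$ is as in Theorem~\ref{thm:pure}(iii), because $J(\Gamma)\subseteq J(UF\Gamma)\subseteq J(UM)$.

(i) If there is no strict $\lambda$-chain, then Lemma~\ref{lem:chain}, applied to $J$ on the $\lambda$-presentable objects over $UM$, gives such a $\Gamma$ for every $M$.
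Conversely, let $(\Delta_\xi)$ be a strict $\lambda$-chain, and let $\bT$ be $\bS$ with a new nullary relation symbol $P$.
The model $F\Delta_\xi$ is $\Delta_\xi$ with $P$ false.
As $P$ is also false in the colimit, Theorem~\ref{thm:pure}(ii) fails.

(ii) The last two conditions are equivalent by Theorem~\ref{thm:pure}, and the first implies the second.
Assume the second, and let $M$ be a nondegenerate model of a relative algebraic theory.
Then $UM$ is nondegenerate by Remark~\ref{rem:degenerate}, so Theorem~\ref{thm:pure}(iii) for the identity gives the required $\Gamma\to UM$.
\end{proof}

\section{Elimination with retracts}\label{sec:split}
We now turn to split elimination.
Here morphisms out of the whole object $UM$ take over the role of $J(UM)$.

\subsection{A criterion for a single theory morphism}
\begin{proposition}\label{prop:split}
For a theory morphism $\rho\colon\bS\to\bT$, the following are equivalent:
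\begin{enumerate}
\item Split elimination holds for $\rho$.
\item Whenever $M=\Colim_iM_i$ is a $\lambda$-filtered colimit of $\bT$-models and $M\nvDash\psi(\vec a)$ for a $\rho$-formula $\psi$, there are $i$ and $f\colon UM\to UM_i$ with $M_i\nvDash\psi(f\vec a)$.
\end{enumerate}
\end{proposition}
\begin{proof}
{[(i)$\implies$(ii)]}
Consider the class of all $N$ such that $N\vDash\psi(f\vec a)$ for every $f\colon UM\to UN$.
It is closed under products and $\bT$-closed subobjects.
It is closed under $U$-retracts because $f$ lifts along any retraction.
By (i), it is closed under $\lambda$-filtered colimits.
It omits $M$, as $f=\mathrm{id}$ shows, so it omits some $M_i$.

{[(ii)$\implies$(i)]}
Let $\E$ be closed under products, $\bT$-closed subobjects and $U$-retracts, and let $M$ be a $\lambda$-filtered colimit of members of $\E$.
Lemma~\ref{lem:cover}, with $p$ the identity of $UM$, exhibits $M$ as a $U$-retract of a member of $\E$.
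\end{proof}

\subsection{Strictly Mittag-Leffler objects}
Condition (ii) above refers to all diagrams of $\bT$-models.
When $\rho$ is allowed to vary, it becomes a property of single objects of the base.

\begin{definition}
An endomorphism in $\A$ is \emph{small} if it factors through a $\lambda$-presentable object.
An object $A\in\A$ is \emph{strictly $\lambda$-Mittag-Leffler} if every tuple from $A$ is fixed by a small endomorphism of $A$.
\end{definition}

Equivalently, for each $g\colon\Gamma\to A$ with $\Gamma$ $\lambda$-presentable, there is a small $h$ with $hg=g$.
The notion therefore depends only on the category $\A$ and on $\lambda$.

\begin{theorem}[Split elimination over a base]\label{thm:split}\quad
\begin{enumerate}
\item Split elimination holds for all theory morphisms out of $\bS$ if and only if every object of $\A$ is strictly $\lambda$-Mittag-Leffler.
\item It holds for all $\bS$-relative algebraic theories if and only if every nondegenerate object of $\A$ is strictly $\lambda$-Mittag-Leffler.
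\end{enumerate}
\end{theorem}
\begin{proof}
We use Proposition~\ref{prop:split} in both directions.

For sufficiency, let $M=\Colim_iM_i$ be a $\lambda$-filtered colimit with coprojections $c_i$, and suppose $M\nvDash\psi(\vec a)$.
In both cases $UM$ is strictly $\lambda$-Mittag-Leffler; in (ii) this uses Remark~\ref{rem:degenerate}.
A small endomorphism of $UM$ fixing $\vec a$ can be written as $Uc_i\circ f$ for some $i$ and $f\colon UM\to UM_i$.
As $c_i$ sends $f\vec a$ to $\vec a$, we have $M_i\nvDash\psi(f\vec a)$.

For necessity, let $\vec a$ be a tuple from $A\in\A$, in a context $\vec x$, that is fixed by no small endomorphism.
Write $A=\Colim_iA_i$ as a $\lambda$-filtered colimit of $\lambda$-presentable objects with coprojections $c_i$, and put
\[
Q:=\{h\vec a\mid h\text{ is a small endomorphism of }A\}.
\]
Then $\vec a\notin Q$, whereas $c_if\vec a\in Q$ for every $f\colon A\to A_i$.

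(i) Add to $\bS$ a relation symbol $R$ in the context $\vec x$.
Interpret it by $Q$ in $A$ and by $c_i^{-1}Q$ in $A_i$.
The resulting models $M$ and $M_i$ satisfy $M=\Colim_iM_i$, and Proposition~\ref{prop:split}(ii) fails for $R(\vec x)$.

(ii) Now assume that $A$ is nondegenerate.
If every sort of $A$ has at most one element, there is no morphism $f\colon A\to A_i$, since $c_if$ would be the identity.
Then Proposition~\ref{prop:split}(ii) fails for the identity of $\bS$.

Otherwise, after lengthening $\vec a$ and redefining $Q$ accordingly, we may assume that $a_0$ and $a_1$ are distinct elements of one sort $s$.
Add to $\bS$ an operator $\omega$ of arity $\vec x.\top$ and sort $s$.
On $A$, put $\omega(\vec b):=b_0$ if $\vec b\in Q$, and $\omega(\vec b):=b_1$ otherwise.
On $A_i$, use the same rule with $c_i^{-1}Q$ in place of $Q$.
The connecting morphisms and the $c_i$ preserve $\omega$, so we again obtain a colimit $M=\Colim_iM_i$.
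The formula $\omega(\vec x)=x_0$ fails at $\vec a$ in $M$, and it holds at $f\vec a$ in $M_i$ for every $f\colon A\to A_i$.
\end{proof}

\section{Split elimination and the chain condition}\label{sec:chain}
Our last general result decides when Theorem~\ref{thm:split} can be restated in terms of $\lambda$-presentable objects alone.
One direction holds for every $\lambda$.

\begin{lemma}\label{lem:notML}
The colimit $C$ of a strict $\lambda$-chain $(\Delta_\xi)$ under a $\lambda$-presentable object $\Gamma$ is not strictly $\lambda$-Mittag-Leffler.
\end{lemma}
\begin{proof}
Suppose that a small endomorphism of $C$ fixes $\Gamma\to C$.
It factors as a morphism $f\colon C\to\Delta_\xi$ followed by the coprojection.
The two resulting morphisms $\Gamma\to\Delta_\xi$ agree in $C$, hence in some $\Delta_\eta$ with $\eta\ge\xi$.
Then $\Delta_{\eta+1}\to C\xrightarrow{f}\Delta_\xi\to\Delta_\eta$ is a morphism under $\Gamma$, a contradiction.
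\end{proof}

\subsection{Branching cardinals}
\begin{definition}
The cardinal $\lambda$ is \emph{branching} if, for every infinite regular $\delta<\lambda$, there is a set $B$ of $\lambda$ functions with domain $\delta$ such that $\{t\res\alpha\mid t\in B,\ \alpha<\delta\}$ has fewer than $\lambda$ elements.
\end{definition}

\begin{proposition}\label{prop:cardinals}\quad
\begin{enumerate}
\item $\aleph_0$ and $\aleph_1$ are branching.
\item If $\lambda>\aleph_0$ and $\kappa^{\aleph_0}<\lambda$ for all $\kappa<\lambda$, then $\lambda$ is not branching.
This applies to $(2^{\aleph_0})^+$ and to strongly inaccessible cardinals.
\item Under GCH, no $\lambda\ge\aleph_2$ is branching.
\item Whether $\aleph_2$ is branching is independent of ZFC.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The condition is vacuous for $\aleph_0$.
For $\aleph_1$, take $B\subseteq2^\omega$.

(ii) A function on $\omega$ is determined by its sequence of finite initial segments, so the condition fails for $\delta=\aleph_0$.

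(iii) By (ii), it remains to treat $\lambda=\kappa^+$ with $\kappa>\cf\kappa=\aleph_0$.
Take $\delta=\aleph_1$, and cover the set of initial segments by countably many sets, each of size less than $\kappa$.
Every $t\in B$ is the union of a subset of one of them.
Hence $|B|\le\kappa$.

(iv) Under CH, $\aleph_2$ is not branching by (ii).
After adding $\aleph_2$ Cohen reals to a model of CH, one can take $B\subseteq2^\omega$ for $\delta=\aleph_0$, and $B$ inside the ground model's $2^{\omega_1}$ for $\delta=\aleph_1$.
\end{proof}

\begin{theorem}\label{thm:branching}
For an infinite regular cardinal $\lambda$, the following are equivalent:
\begin{enumerate}
\item $\lambda$ is branching.
\item For every $\lambda$-ary $\bS$, split elimination holds for all theory morphisms out of $\bS$ if and only if there is no strict $\lambda$-chain under any $\lambda$-presentable $\bS$-model.
\item For every $\lambda$-ary $\bS$, split elimination holds for all $\bS$-relative algebraic theories if and only if every strict $\lambda$-chain under a $\lambda$-presentable $\bS$-model has a degenerate colimit.
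\end{enumerate}
\end{theorem}

In view of Theorem~\ref{thm:split} and Lemma~\ref{lem:notML}, Proposition~\ref{prop:findchain} below shows that (i) implies (ii) and (iii).
Proposition~\ref{prop:counter} shows that both fail when (i) does.

\subsection{The branching case}
A \emph{pp-formula} is an expression $\pi(\vec x)=\exists\vec y\,\phi(\vec x,\vec y)$ with $\phi$ a Horn formula over $\Sigma$.
Up to equivalence, pp-formulas are closed under existential quantification and under conjunctions of length less than $\lambda$.
A set of tuples from $\Delta\in\A$ is \emph{definable} if it is the set of solutions of a pp-formula with parameters in $\Delta$.

\begin{definition}
A model $\Delta$ is \emph{$\lambda$-noetherian} if, in each context, there is no strictly decreasing $\lambda$-sequence of definable sets.
\end{definition}

In such a model, every family of definable sets in one context has a subfamily of size less than $\lambda$ with the same intersection.
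Otherwise, successive partial intersections would give a strictly decreasing $\lambda$-sequence.

The branching hypothesis enters only through the following lemma, which says that infinitary pp-formulas have finite character.

\begin{lemma}\label{lem:finite}
Let $\lambda$ be branching and let $\Delta$ be $\lambda$-noetherian.
Let $\pi$ be a pp-formula in a context $(x_i)_{i\in I}$, and let $\vec b$ be a tuple from $\Delta$ in that context.
If, for each finite $I'\subseteq I$, some solution of $\pi$ agrees with $\vec b$ on $I'$, then $\Delta\vDash\pi(\vec b)$.
\end{lemma}
\begin{proof}
We argue by induction on $|I|$, the finite case being trivial.
Put $\delta:=\cf|I|$.
Choose a partition $I=\bigsqcup_{\alpha<\delta}I_\alpha$ such that $I_{<\beta}:=\bigcup_{\alpha<\beta}I_\alpha$ has size less than $|I|$ for each $\beta<\delta$.
Quantify the variables outside $I_{<\beta}$ and apply the induction hypothesis.
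This gives a solution $\vec b^{\,\beta}$ of $\pi$ that agrees with $\vec b$ on $I_{<\beta}$.

Take a set $B$ as in the definition of branching for this $\delta$.
For each $\alpha<\delta$, each $i\in I_\alpha$ and each $s$ of the form $t\res(\alpha+1)$ with $t\in B$, introduce a variable $x_{i,s}$ of the same sort as $x_i$.
There are fewer than $\lambda$ such variables, so they form a context.
For $t\in B$, let $\pi_t$ be obtained from $\pi$ by substituting $x_{i,t\res(\alpha+1)}$ for $x_i$ whenever $i\in I_\alpha$.
Since $\Delta$ is $\lambda$-noetherian and $|B|=\lambda$, there is $t\in B$ such that every common solution in $\Delta$ of the $\pi_u$ with $u\ne t$ satisfies $\pi_t$.

Consider the assignment
\[
x_{i,s}\longmapsto
\begin{cases}
b_i&\text{if $s$ is an initial segment of $t$},\\
b_i^{\beta}&\text{if $\beta$ is the first place where $s$ and $t$ differ}.
\end{cases}
\]
Let $u\in B$ first differ from $t$ at $\beta$.
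For $i\in I_{<\beta}$, the corresponding variable of $\pi_u$ receives $b_i=b_i^\beta$.
For every other $i$, it receives $b_i^\beta$ by definition.
Thus $\pi_u$ holds for all $u\ne t$, and so $\pi_t$ holds.
The variables of $\pi_t$ receive $\vec b$.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $\lambda$ be branching and let $\Delta$ be $\lambda$-noetherian.
Let $\vec a$ and $\vec b$ be tuples from $A\in\A$ and from $\Delta$, respectively, such that every pp-formula true of $\vec a$ is true of $\vec b$.
Then some morphism $A\to\Delta$ sends $\vec a$ to $\vec b$.
\end{lemma}
\begin{proof}
Call a sort-preserving partial map $u$ from $A$ to $\Delta$ \emph{good} if $A\vDash\pi(\vec d)$ implies $\Delta\vDash\pi(u\vec d)$ for all pp-formulas $\pi$ and all tuples $\vec d$ from its domain.
By hypothesis, $\vec a\mapsto\vec b$ is a well-defined good map.

The union $u$ of a nonempty chain of good maps is good.
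Indeed, suppose $A\vDash\pi(\vec d)$ with $\vec d$ in the domain of $u$.
Each finite part of $\vec d$ lies in the domain of a member of the chain.
Quantifying the other variables, we find a solution of $\pi$ in $\Delta$ that agrees with $u\vec d$ on that part.
Lemma~\ref{lem:finite} gives $\Delta\vDash\pi(u\vec d)$.

By Zorn's lemma, there is a maximal good map $u$ extending $\vec a\mapsto\vec b$.
Suppose that $e\in A$ is not in its domain.
Consider the definable sets $\{z\mid\Delta\vDash\pi(z,u\vec d)\}$, for all $\pi$ and all $\vec d$ in the domain with $A\vDash\pi(e,\vec d)$.
Their intersection equals the intersection of fewer than $\lambda$ of them, so it is itself a member of the family.
Every member is nonempty, since $u$ preserves $\exists z\,\pi(z,\vec d)$.
Sending $e$ to an element of the intersection gives a larger good map, a contradiction.
Hence $u$ is total.
As it preserves atomic formulas, it is a homomorphism.
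\end{proof}

\begin{proposition}\label{prop:findchain}
Let $\lambda$ be branching, and suppose that $A\in\A$ is not strictly $\lambda$-Mittag-Leffler.
Then there is a strict $\lambda$-chain under some $\lambda$-presentable object.
If $A$ is nondegenerate, the chain can be chosen to have a nondegenerate colimit.
\end{proposition}
\begin{proof}
Let $\vec a$ be a tuple in a context $\vec x$ that is fixed by no small endomorphism of $A$.
If $A$ is nondegenerate, lengthen $\vec a$ so that it violates a Horn formula $\psi$.
Put $\Gamma:=\repn{\vec x.\top}$.
The factorizations $\Gamma\to\Delta\to A$ of $\vec a$ through $\lambda$-presentable objects form a $\lambda$-filtered category.
Preorder them by the existence of a morphism under $\Gamma$, not necessarily over $A$.

If this preorder has no greatest element, Lemma~\ref{lem:chain} gives a strict $\lambda$-chain under $\Gamma$.
Its colimit maps to $A$ under $\Gamma$, so it violates $\psi$ in the nondegenerate case.

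Suppose instead that $\Gamma\xrightarrow{\vec b}\Delta\to A$ is a greatest element.
If $A\vDash\exists\vec y\,\phi(\vec a,\vec y)$, then $\vec a$ factors through $\repn{\vec x,\vec y.\phi}$.
This object therefore maps to $\Delta$ under $\Gamma$, which gives $\Delta\vDash\exists\vec y\,\phi(\vec b,\vec y)$.
If $\Delta$ were $\lambda$-noetherian, Lemma~\ref{lem:extension} would give a small endomorphism $A\to\Delta\to A$ fixing $\vec a$.
Hence $\Delta$ has a strictly decreasing sequence $(P_\xi)_{\xi<\lambda}$ of definable sets, in some context $\vec z$.

Write $\Delta=\repn{\vec w.\theta}$ with generators $\vec c$.
All parameters are values of terms at $\vec c$, so each $P_\xi$ is defined by a formula $\exists\vec y_\xi\,\phi_\xi(\vec z,\vec c,\vec y_\xi)$.
We take the contexts $\vec y_\xi$ to be disjoint.
Consider the $\lambda$-chain
\[
\Theta_\xi:=\Bigl\langle\vec z,\vec w,(\vec y_\eta)_{\eta\le\xi}\,.\,\theta\wedge\bigwedge_{\eta\le\xi}\phi_\eta\Bigr\rangle
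\qquad\text{under }\ \Theta:=\repn{\vec z,\vec w.\theta}.
\]
A morphism $(\vec d,\vec c)\colon\Theta\to\Delta$ extends to $\Theta_\xi$ exactly when $\vec d\in P_\xi$.
Since $P_{\xi+1}\subsetneq P_\xi$, the chain is strict.
Since $P_\xi\ne\varnothing$, the canonical morphism $\Delta\to\Theta_\xi$ has a left inverse.
In the nondegenerate case, $\vec b$ violates $\psi$ in $\Delta$, so its image violates $\psi$ in each $\Theta_\xi$ and hence in the colimit.
\end{proof}

\subsection{The non-branching case}\label{subsec:counter}
\begin{proposition}\label{prop:counter}
If $\lambda$ is not branching, then there is a $\lambda$-ary partial Horn theory $\bS$ with the following properties:
\begin{enumerate}
\item There is no strict $\lambda$-chain under any $\lambda$-presentable $\bS$-model.
\item Some nondegenerate $\bS$-model is not strictly $\lambda$-Mittag-Leffler.
\end{enumerate}
\end{proposition}

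We first construct the theory.
Fix an infinite regular $\delta<\lambda$ for which the branching condition fails.
For $\alpha\le\gamma<\lambda$, let $W(\alpha,\gamma)$ be the set of maps $w\colon[\alpha,\gamma)\to\lambda$ that take fewer than $\delta$ values and satisfy $w(i)>i$ for all $i$.
It contains the constant map with value $\gamma$.
We write $w[\beta,\beta')$ for the restriction of $w$ to a subinterval.

Let $X$ be the structure with sorts $\gamma<\lambda$, carriers $X_\gamma:=W(0,\gamma)$, and the following operations:
\begin{itemize}
\item the constant $e\in X_0$, the empty map;
\item the \emph{restriction} $z\mapsto z\res\alpha$ from $X_\gamma$ to $X_\alpha$, for $\alpha\le\gamma$;
\item the \emph{concatenation} $z\mapsto z*w$ from $X_\alpha$ to $X_\gamma$, for $w\in W(\alpha,\gamma)$;
\item for each limit $\gamma<\lambda$ with $\cf\gamma\ne\delta$, a partial operation $\lim_\gamma$ taking each coherent family to its union.
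\end{itemize}
Here a family $(z_\alpha)_{\alpha<\gamma}$, with $z_\alpha$ of sort $\alpha$, is \emph{coherent} if $z_\beta\res\alpha=z_\alpha$ for $\alpha\le\beta$.
Its union does take fewer than $\delta$ values.
For $\cf\gamma<\delta$, this follows from the regularity of $\delta$.
For $\cf\gamma>\delta$, any $\delta$ values would already occur in a proper initial segment.
The same argument shows that $X$ has no coherent family of length $\lambda$, since a map $w\colon\lambda\to\lambda$ with $w(i)>i$ takes $\lambda$ values.

Let $\bS$ consist of all $\lambda$-ary Horn sequents valid in $X$.
Every $\bS$-model then has the following properties:
\begin{enumerate}[label=(\alph*)]
\item The only element of sort $0$ is $e$.
Restrictions and concatenations are total and satisfy the identities true in $X$.
\item An element of a limit sort is determined by its proper restrictions.
\item For $\cf\gamma\ne\delta$, the operation $\lim_\gamma$ is defined exactly on coherent families, and its value has the given restrictions.
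\end{enumerate}
Consequently, a sort-preserving map between models is a homomorphism as soon as it commutes with restrictions and concatenations.
We also have:
\begin{enumerate}[label=(\alph*),start=4]
\item Every $\lambda$-presentable model is terminal or admits a morphism to $X$.
\end{enumerate}
Indeed, if $\phi$ has no solution in $X$, then $\phi\vdash_{\vec x,y,y'}y=y'$ belongs to $\bS$ for $y,y'$ of any sort.
Every sort of $\repn{\vec x.\phi}$ is then a singleton, and all operations are total.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
(i) Suppose that $(\Delta_\xi)$ is a strict $\lambda$-chain under $\Gamma=\repn{\vec x.\phi}$.
By strictness, no $\Delta_\xi$ is terminal, so each admits a morphism to $X$.
We shall construct a morphism $\Delta_{\xi+1}\to\Delta_\xi$ under $\Gamma$ for some $\xi$.

\emph{Step 1: stabilization.}
Let $G\subseteq\Gamma$ consist of $e$ and all restrictions of the generators, and let $G_\xi$ be its image in $\Delta_\xi$.
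Then $|G|<\lambda$, and $G_\xi$ is closed under restrictions.
Each of the following statements about $\Delta_\xi$, once true, remains true along the chain:
\begin{enumerate}[label=(\arabic*)]
\item two given elements of $G$ have the same image;
\item the image $z$ of a given element of $G$ of sort $i+1$ equals $(z\res i)*w$ for some $w\in W(i,i+1)$.
\end{enumerate}
The map $w$ in (2) is unique, as one sees by applying a morphism to $X$.
There are fewer than $\lambda$ such statements, so none changes its truth value after some stage $\xi_0$.
In particular, the connecting morphisms identify all the $G_\xi$ with $\xi\ge\xi_0$.
For these $\xi$, consider also the statements:
\begin{enumerate}[label=(\arabic*),start=3]
\item a given coherent family $(z_\alpha)_{\alpha<\gamma}$ in $G_{\xi_0}$, with $\cf\gamma=\delta$, is the family of proper restrictions of an element of $\Delta_\xi$.
\end{enumerate}
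There are fewer than $\lambda$ of these as well.
To see this, note that the possible $\gamma$ are bounded below $\lambda$.
For each of them, fix an increasing cofinal sequence $(\gamma_\beta)_{\beta<\delta}$.
A coherent family is determined by the function $\beta\mapsto z_{\gamma_\beta}$, and the initial segment of this function below $\beta$ is determined by $z_{\gamma_\beta}$.
These functions thus have fewer than $\lambda$ proper initial segments in all.
By the choice of $\delta$, there are fewer than $\lambda$ of them.

The statements (3) also remain true once true.
We can therefore fix $\xi\ge\xi_0$ after which no statement (1)--(3) changes its truth value.
Let $c\colon\Delta_\xi\to\Delta_{\xi+1}$ be the connecting morphism.

\emph{Step 2: a partial inverse.}
For $\eta\in\{\xi,\xi+1\}$, let $\overline G_\eta$ be the set of all $z\in\Delta_\eta$ whose restrictions to successor sorts all lie in $G_\eta$.
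It contains $G_\eta$ and is closed under restrictions.
It coincides with $G_\eta$ in non-limit sorts, and the proper restrictions of its elements lie in $G_\eta$.

The morphism $c$ restricts to a bijection $\overline G_\xi\to\overline G_{\xi+1}$.
In non-limit sorts, this follows from the stability of (1).
In a limit sort $\gamma$, injectivity follows from (b).
Surjectivity follows from (b) together with (c) if $\cf\gamma\ne\delta$, and together with the stability of (3) if $\cf\gamma=\delta$.
Let $k$ be the inverse bijection.
It commutes with restrictions, and we claim that
\begin{equation}\label{eq:k}
k(z*w)=k(z)*w\qquad\text{whenever }z,\,z*w\in\overline G_{\xi+1}.
\end{equation}
We use induction on $\gamma$, where $w\in W(\alpha,\gamma)$.
The case $\gamma=\alpha$ is trivial, and the limit case follows from (b).
Let $\gamma=i+1>\alpha$ and $z':=z*w$.
Then $z'\in G_{\xi+1}$ and $z'=(z'\res i)*w[i,\gamma)$.
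By the stability of (2), $k(z')=k(z'\res i)*w'$ for some $w'$.
Applying $c$ and using uniqueness, we get $w'=w[i,\gamma)$.
The induction hypothesis for $z'\res i$ now gives \eqref{eq:k}.

\emph{Step 3: extension to a homomorphism.}
Fix a morphism $h\colon\Delta_{\xi+1}\to X$.
For $z\in\Delta_{\xi+1}$ of sort $\gamma$, there is a greatest $\epsilon=\epsilon(z)\le\gamma$ with $z\res\epsilon\in\overline G_{\xi+1}$, because the set of such $\epsilon$ contains $0$ and is closed under suprema.
Define
\[
r(z):=k(z\res\epsilon)*h(z)[\epsilon,\gamma)\ \in\Delta_\xi.
\]

The map $r$ commutes with restrictions.
If $\alpha\le\epsilon$, both $r(z)\res\alpha$ and $r(z\res\alpha)$ equal $k(z\res\alpha)$.
If $\epsilon<\alpha\le\gamma$, then $\epsilon(z\res\alpha)=\epsilon$, and both equal $k(z\res\epsilon)*h(z)[\epsilon,\alpha)$.

It also commutes with concatenations.
Let $z$ have sort $\alpha$ and let $w\in W(\alpha,\gamma)$, so that $h(z*w)=h(z)*w$.
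If $\epsilon(z)<\alpha$, then $\epsilon(z*w)=\epsilon(z)$, and $r(z*w)=r(z)*w$ by definition.
If $\epsilon(z)=\alpha$, then $\epsilon':=\epsilon(z*w)\ge\alpha$, and \eqref{eq:k} gives
\[
r(z*w)=k\bigl(z*w[\alpha,\epsilon')\bigr)*w[\epsilon',\gamma)=k(z)*w=r(z)*w.
\]
Thus $r\colon\Delta_{\xi+1}\to\Delta_\xi$ is a homomorphism.
It agrees with $k$ on the images of the generators of $\Gamma$, so it is a morphism under $\Gamma$.
This contradicts strictness.

(ii) Let $Y_\gamma$ be the free model on one generator $y_\gamma$ of sort $\gamma$.
The assignments $y_\alpha\mapsto y_\gamma\res\alpha$ make $(Y_\gamma)_{\gamma<\lambda}$ a $\lambda$-chain; let $Y$ be its colimit.
The images of the $y_\gamma$ form a coherent family of length $\lambda$, so there is no morphism $Y\to X$.

Choose distinct $w,w'\in W(0,1)$.
Each $Y_\gamma$ maps to $X$, so $e*w\ne e*w'$ holds in each $Y_\gamma$ and hence in $Y$.
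Thus $Y$ is nondegenerate, and the terminal model does not map to $Y$.
If $Y$ had a small endomorphism $Y\to\Delta\to Y$, then $\Delta$ would map to $X$ by (d), and so would $Y$.
Hence $Y$ has no small endomorphism.
\end{proof}

This completes the proof of Theorem~\ref{thm:branching}, and with it that of Theorem~\ref{thm:main}.

\section{Some applications}\label{sec:app}
\subsection{Many-sorted algebras}
In $\Set^S$, the $\lambda$-pure epimorphisms are the sortwise surjections.
Moreover, $J(A)\subseteq J(B)$ holds exactly when the \emph{support} $\{s\mid A_s\ne\varnothing\}$ of $A$ is contained in that of $B$.

\begin{corollary}
For an $S$-sorted $\lambda$-ary equational theory, the following are equivalent:
\begin{enumerate}
\item Every class of algebras closed under products, subalgebras and surjections is definable by $\lambda$-ary equations.
\item For every $\lambda$-chain of $\lambda$-presentable algebras with strictly increasing supports, the colimit has at most one element in each sort.
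\end{enumerate}
These conditions hold for all $S$-sorted $\lambda$-ary equational theories if and only if $|S|<\lambda$.
\end{corollary}
\begin{proof}
The equivalence is Theorem~\ref{thm:pure}.
If $|S|<\lambda$, supports cannot increase $\lambda$ times.
If $|S|\ge\lambda$, the theory with no operations violates (ii): add two elements in a new sort at each stage.
\end{proof}

For $\lambda=\aleph_0$, the last statement recovers the dichotomy of \cite{ARV12}.
For uncountable $\lambda$, Theorem~\ref{thm:known}(ii) covers only finite $S$.

\subsection{Fuzzy sets}
Consider the $\aleph_1$-ary theory of $[0,\infty)$-fuzzy sets from \cite[Appendix A]{Kaw24}.
Its models amount to maps $v\colon Z\to[0,\infty)$, and morphisms do not increase values.
A morphism $(Z,v)\to(Z',v')$ exists exactly when the upper set generated by $v(Z)$ is contained in the one generated by $v'(Z')$.
The upper sets $[1/n,\infty)$ show that ACC fails.
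However, there is no strictly increasing $\omega_1$-sequence of upper sets of $[0,\infty)$.
By Theorem~\ref{thm:purebase}, pure elimination holds for every $\aleph_1$-ary theory morphism out of this theory.

\subsection{Commutative algebras}
Let $\lambda=\aleph_0$, and let $\bS$ be the equational theory of commutative algebras over a field $k$.
The fields $k\subseteq k(x_1)\subseteq k(x_1,x_2)\subseteq\cdots$ have increasing transcendence degree, so ACC fails.

\begin{corollary}
The following are equivalent:
\begin{enumerate}
\item $k$ is algebraically closed.
\item Pure elimination holds for all theory morphisms out of $\bS$.
\item Pure elimination holds for the identity of $\bS$.
\end{enumerate}
\end{corollary}
\begin{proof}
{[(i)$\implies$(ii)]}
By the Nullstellensatz, every nonzero finitely presented algebra admits morphisms to and from $k$.
Hence there is no strict $\aleph_0$-chain.

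{[(ii)$\implies$(iii)]}
This is trivial.

{[(iii)$\implies$(i)]}
Suppose that $k$ is not algebraically closed.
It suffices to find a strict chain of nonzero algebras, since its colimit is then nonzero.
If the algebraic closure has infinite degree over $k$, take a strictly increasing tower of finite extensions.
Otherwise, $k$ is real closed by the Artin--Schreier theorem.
In that case, for $n\ge1$ put
\[
\Delta_n:=k[x,y]/(x^{2^n}+y^{2^n}+1),
\]
with connecting morphisms $x\mapsto x^2$, $y\mapsto y^2$.
The spectra $C_n$ are smooth geometrically integral curves without $k$-points, and their genera $(2^n-1)(2^n-2)/2$ strictly increase.
A morphism $\Delta_{n+1}\to\Delta_n$ would give a morphism $C_n\to C_{n+1}$.
This morphism is constant by the Riemann--Hurwitz formula.
As $k$ is algebraically closed in $\Delta_n$, it yields a $k$-point of $C_{n+1}$, which is impossible.
\end{proof}

\subsection{Modules}
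Let $\lambda=\aleph_0$ again.
Pure elimination holds over the modules of any ring, because of the zero morphisms.
Recall that a ring is \emph{left pure semisimple} if every left module is a direct sum of finitely presented modules.

\begin{corollary}
Split elimination holds for all algebraic theories relative to left $R$-modules if and only if $R$ is left pure semisimple.
\end{corollary}
\begin{proof}
Only the zero module is degenerate, so by Theorem~\ref{thm:split} the condition is that every module be strictly Mittag-Leffler.
Direct sums of finitely presented modules have this property.
Conversely, strictly Mittag-Leffler modules are Mittag-Leffler, and a ring all of whose left modules are Mittag-Leffler is left pure semisimple \cite{AF89}.
\end{proof}

\begin{thebibliography}{ADV26}
\bibitem[ADV26]{ADV26} J.~Ad\'amek, M.~Dost\'al, and J.~Velebil. \emph{Basic varieties of ordered algebras}. arXiv:2612.41233.
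\bibitem[ARV12]{ARV12} J.~Ad\'amek, J.~Rosick\'y, and E.~M.~Vitale. Birkhoff's variety theorem in many sorts. \emph{Algebra Universalis} 68 (2012), 39--42.
\bibitem[AF89]{AF89} G.~Azumaya and A.~Facchini. Rings of pure global dimension zero and Mittag-Leffler modules. \emph{J. Pure Appl. Algebra} 62 (1989), 109--122.
\bibitem[Bir35]{Bir35} G.~Birkhoff. On the structure of abstract algebras. \emph{Proc. Cambridge Philos. Soc.} 31 (1935), 433--454.
\bibitem[Hen50]{Hen50} L.~Henkin. A problem on inverse mapping systems. \emph{Proc. Amer. Math. Soc.} 1 (1950), 224--225.
\bibitem[Kaw24]{Kaw24} Y.~Kawase. \emph{Relativized universal algebra via partial Horn logic}. arXiv:2403.19661.
\bibitem[Kaw25]{Kaw25} Y.~Kawase. Filtered colimit elimination from Birkhoff's variety theorem. \emph{J. Pure Appl. Algebra} 229 (2025). arXiv:2309.05304.
\bibitem[Mak90]{Mak90} M.~Makkai. A theorem on Barr-exact categories, with an infinitary generalization. \emph{Ann. Pure Appl. Logic} 47 (1990), 225--268.
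\bibitem[Myc64]{Myc64} J.~Mycielski. Some compactifications of general algebras. \emph{Colloq. Math.} 13 (1964), 1--9.
\bibitem[PV07]{PV07} E.~Palmgren and S.~J.~Vickers. Partial Horn logic and cartesian categories. \emph{Ann. Pure Appl. Logic} 145 (2007), 314--353.
\bibitem[Pre09]{Pre09} M.~Prest. \emph{Purity, Spectra and Localisation}. Cambridge University Press, 2009.
\bibitem[Pre24]{Pre24} M.~Prest. Strictly atomic modules in definable categories. \emph{Ann. Represent. Theory} 1 (2024), 299--334.
\bibitem[RG71]{RG71} M.~Raynaud and L.~Gruson. Crit\`eres de platitude et de projectivit\'e. \emph{Invent. Math.} 13 (1971), 1--89.
\bibitem[Wat72]{Wat72} W.~C.~Waterhouse. An empty inverse limit. \emph{Proc. Amer. Math. Soc.} 36 (1972), 618.
\end{thebibliography}

\end{document}
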